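\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tb}{\tau_{\rm BCOV}}

\begin{document}

\title[Complete subvarieties of Calabi--Yau moduli spaces]
{Calabi--Yau manifolds, analytic torsion, and complete subvarieties through every point of the moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq4$, we construct simply connected Calabi--Yau manifolds whose polarized moduli space has a normal projective compactification with boundary of codimension at least two. Every plurisubharmonic function on this moduli space is constant, and every finite subset lies on a complete subvariety, whose dimension can be as large as $n/2$. We also determine the BCOV invariant of these manifolds. The formula for it is what shows that our families exhaust the moduli space.
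\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{Vi}, polarized Calabi--Yau manifolds were shown to have quasi-projective coarse moduli spaces. In this paper we prove that, from dimension four on, such a space can be very far from affine: it can be made projective by adding a subset of codimension two. We first recall the problem.

By a \emph{Calabi--Yau manifold} we mean a simply connected complex projective manifold $X$ of dimension $n\geq2$ with trivial canonical bundle and with $H^{p,0}(X)=0$ for $0<p<n$. Smooth hypersurfaces in a projective space have affine moduli, since they form the complement of a discriminant. In other situations, an automorphic form or an analytic torsion plays the part of the discriminant. In this way the moduli space was shown to be quasi-affine for Enriques surfaces \cite{Bo}, for polarized $K3$ surfaces of degree two \cite{BKPS}, and for $K3$ surfaces with an anti-symplectic involution whose invariant lattice has rank $>6$ \cite[Sect.\,9.6]{MY}. Using the torsion of Bershadsky--Cecotti--Ooguri--Vafa \cite{BCOV}, Fang and Lu \cite{FL} proved that a moduli space of Calabi--Yau threefolds with Euler number $>-24$ contains no complete curve.

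On the other hand, complete curves are known in many moduli spaces of polarized $K3$ surfaces and hyperk\"ahler manifolds \cite{BKPS}, \cite{DM}. They lie in loci of large Picard number, which have no counterpart when $H^{2,0}=0$. The complete moduli spaces in \cite{Al} contain singular varieties. This leaves the following question for Calabi--Yau manifolds of dimension $n\geq3$:
\begin{quote}
\emph{Does a moduli space of positive dimension always carry a non-constant holomorphic function? Can it be covered by complete curves?}
\end{quote}
To our knowledge, neither part has been answered before. We settle both for all $n\geq4$. The case $n=3$ remains open (Remark~\ref{rem:three}).

\begin{theorem}\label{thm:1}
Let $k\geq1$ and $n$ be integers such that $n\geq2k+2$ or $n=2k\geq6$. There is a connected component $\cM$ of the coarse moduli space of polarized Calabi--Yau manifolds of dimension $n$, with $\dim\cM=15k$, for which the following hold.
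\begin{itemize}
\item[(1)] Let $\lambda$ be the Hodge line bundle. For $N$ sufficiently divisible, the ring $R=\bigoplus_{m\geq0}H^{0}(\cM,\lambda^{Nm})$ is finitely generated. The space $\cM$ is a Zariski open subset of the normal projective variety ${\rm Proj}\,R$, and its complement has codimension $\geq2$.
\item[(2)] Every finite subset of $\cM$ lies on an irreducible complete subvariety of dimension $k$. This subvariety is the image of a product of $k$ smooth projective curves carrying a smooth projective family.
\item[(3)] Every plurisubharmonic function on $\cM$ is constant. In particular, so is every holomorphic function.
\end{itemize}
\end{theorem}

The smallest example is a fourfold with $(h^{1,1},h^{2,1},h^{3,1})=(35,60,15)$.

The manifolds are built from $k$ $K3$ surfaces, each with an involution fixing a curve of genus six. Let $M$ be the invariant lattice of such an involution. In Section~\ref{sect:3} we introduce a finite cover $\cB$ of the moduli space of these surfaces. It carries the equivariant torsion invariant $\tau_{M}$ of Yoshikawa \cite{Yo04}. Let $\tb$ be the BCOV invariant, which was defined in \cite{FLY} for threefolds and in \cite{EFM} in all dimensions. Our second result describes $\cM$ and compares the two invariants (Propositions~\ref{prop:bcov} and~\ref{prop:proper}).

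\begin{theorem}\label{thm:2}
There exist a finite surjective morphism $\varphi\colon\cB^{k}\to\cM$, a constant $C>0$ and an integer $e\neq0$, given by \eqref{eq:e}, such that
$$
\tb(\varphi(b_{1},\ldots,b_{k}))=C\prod_{i=1}^{k}\tau_{M}(b_{i})^{-e}.
$$
\end{theorem}

By Ma--Yoshikawa \cite[Th.\,0.1]{MY}, $\tau_{M}^{-4160}$ is, up to a constant, the Petersson norm of an explicit Borcherds product times that of the product of the eighth powers of the even theta constants in genus six. Hence Theorem~\ref{thm:2} gives $\tb$ in closed form on all of $\cM$. Its model is Yoshikawa's formula for Borcea--Voisin threefolds \cite{Yo17}. Here no analysis of degenerating Calabi--Yau manifolds is needed to obtain the formula. Instead, the formula tells us where they degenerate.

The proof has four steps.
\begin{itemize}
\item[(a)] We iterate the construction of Borcea and Voisin, as in Cynk--Hulek \cite{CH}, and insert rigid factors, so that every small deformation of the result comes from the $k$ surfaces.
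\item[(b)] By a theorem of Artebani--Kond\=o \cite{AK}, the fixed curves fill the moduli space of curves of genus six up to codimension two. We deduce that $\cB$ has a compactification with boundary of codimension $\geq2$. A generic polarization stays ample over all of $\cB$.
\item[(c)] The logarithms of the two sides in Theorem~\ref{thm:2} have the same complex Hessian. By (b), they differ by a constant.
\item[(d)] The function $\tau_{M}$ tends to infinity along the discriminant, whereas $\tb$ is continuous and positive on $\cM$. This forces $\varphi$ to be proper. The automorphic form attached to $\tau_{M}$ then allows us to descend the compactification from $\cB^{k}$ to $\cM$.
\end{itemize}

Step (a) occupies Sections~\ref{sect:1} and~\ref{sect:2}. Steps (b), (c) and (d) are carried out in Sections~\ref{sect:3}, \ref{sect:4} and~\ref{sect:5}, respectively. We write $dd^{c}=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, and $\chi$ denotes the topological Euler number.

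\section{Calabi--Yau manifolds with reflection}\label{sect:1}

\subsection{The product}
A \emph{reflection} of a Calabi--Yau manifold $Y$ is an involution $\sigma$ whose fixed locus $F$ is a non-empty divisor. Then $F$ and $B=Y/\sigma$ are smooth, and $\sigma$ acts by $-1$ on the holomorphic volume form. Hence $H^{p,0}(B)=0$ for all $p>0$. The eigenspaces of $\sigma$ are indicated by superscripts $\pm$.

Let $(Y_{i},\sigma_{i})$, $i=1,2$, be Calabi--Yau manifolds with reflection, of dimensions $n_{i}\geq2$, with fixed loci $F_{i}$ and quotients $B_{i}$. Following \cite{Borcea}, \cite{Vo}, \cite{CH}, set
$$
Y_{1}*Y_{2}:={\rm Bl}_{F_{1}\times F_{2}}(Y_{1}\times Y_{2})/(\sigma_{1}\times\sigma_{2}).
$$
The next lemma is essentially contained in these references.

\begin{lemma}\label{lem:product}
$Y=Y_{1}*Y_{2}$ is a Calabi--Yau manifold, and $\sigma_{1}\times1$ induces a reflection of $Y$ with the following properties.
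\begin{itemize}
\item[(1)] $F=(F_{1}\times B_{2})\amalg(B_{1}\times F_{2})$ and $B={\rm Bl}_{F_{1}\times F_{2}}(B_{1}\times B_{2})$. In particular, $H^{0}(K_{F})=0$.
\item[(2)] $H^{*}(Y,\C)^{-}=H^{*}(Y_{1},\C)^{-}\otimes H^{*}(Y_{2},\C)^{-}$.
\item[(3)] $H^{1}(T_{Y})^{+}\cong H^{1}(T_{Y_{1}})^{+}\oplus H^{1}(T_{Y_{2}})^{+}$ and $H^{1}(T_{Y})^{-}\cong H^{0}(K_{F_{1}})\otimes H^{0}(K_{F_{2}})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$, $y$ be anti-invariant local equations of $F_{1}$, $F_{2}$. Transversally to $F_{1}\times F_{2}$, the space $Y$ has the charts $(x^{2},y/x)$ and $(y^{2},x/y)$. So $Y$ is smooth, and the product of the volume forms descends to a volume form without zeros. In these charts $\sigma_{1}\times1$ changes the sign of the second coordinate, which gives (1). Being the quotient of a simply connected manifold by an involution with fixed points, $Y$ is simply connected \cite{Ar}. The blow-up formula gives
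$$
H^{*}(Y)=\bigl(H^{*}(Y_{1})^{-}\otimes H^{*}(Y_{2})^{-}\bigr)\oplus H^{*}(B_{1}\times B_{2})\oplus H^{*-2}(F_{1}\times F_{2})(-1),
$$
and $\sigma_{1}\times1$ acts trivially on the last two summands. This proves (2) and the vanishing of $H^{p,0}(Y)$ for $0<p<n:=n_{1}+n_{2}$.

Contraction with the volume form identifies $H^{1}(T_{Y})^{\pm}$ with $H^{n-1,1}(Y)^{\mp}$. The $(n-1,1)$-part of the first summand is
$$
\bigl(H^{n_{1}-1,1}(Y_{1})^{-}\otimes H^{n_{2},0}(Y_{2})\bigr)\oplus\bigl(H^{n_{1},0}(Y_{1})\otimes H^{n_{2}-1,1}(Y_{2})^{-}\bigr).
$$
That of the second is zero, because $H^{p,0}(B_{i})=0$ for $p>0$ and $n-1>n_{i}$. That of the third is $H^{0}(K_{F_{1}\times F_{2}})$. This proves (3).
\end{proof}

\subsection{Hodge forms}\label{sect:1.2}
For a polarizable variation of Hodge structure $V$ on a connected complex manifold, set
$$
\omega(V):=\sum_{p,q}p\,c_{1}(V^{p,q}),
$$
where the Chern forms are those of the Hodge metrics. A change of polarization multiplies the metric on each $\det V^{p,q}$ by a constant, so $\omega(V)$ depends only on $V$. It is additive in $V$. Since $\sum c_{1}(V^{p,q})=0$, it is unchanged by Tate twists, and
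$$
\omega(V\otimes W)={\rm rk}(W)\,\omega(V)+{\rm rk}(V)\,\omega(W).
$$

For a smooth projective family with fibers $W$, put
$$
\langle W\rangle:=\chi(W)+\varepsilon\sum_{j}(-1)^{j}\omega(H^{j}(W)),\qquad\varepsilon^{2}=0.
$$
Then $\langle W\times W'\rangle=\langle W\rangle\langle W'\rangle$, and blowing up a smooth subfamily $W''$ of codimension two adds $\langle W''\rangle$. For a family of Calabi--Yau manifolds with reflection, define
$$
P(Y):=\langle B\rangle+\langle F\rangle,\qquad
Q(Y):=\langle B\rangle-\langle F\rangle,\qquad
A(Y):=\langle Y\rangle-\langle B\rangle.
$$
Since $\chi(Y)=2\chi(B)-\chi(F)$, the constant terms of $Q$ and $A$ agree. Moreover,
\begin{equation}\label{eq:PQA}
\langle Y\rangle=A(Y)+\tfrac12\bigl(P(Y)+Q(Y)\bigr).
\end{equation}

\begin{lemma}\label{lem:mult}
Each of $P$, $Q$, $A$ is multiplicative for the fiberwise product $*$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:product} (1) gives $\langle F\rangle=\langle F_{1}\rangle\langle B_{2}\rangle+\langle B_{1}\rangle\langle F_{2}\rangle$ and $\langle B\rangle=\langle B_{1}\rangle\langle B_{2}\rangle+\langle F_{1}\rangle\langle F_{2}\rangle$. This proves the claim for $P$ and $Q$. For $A$, use Lemma~\ref{lem:product} (2).
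\end{proof}

\section{Two rigid factors}\label{sect:2}

\begin{proposition}\label{prop:rigid}
For $m=2,3$, there is a Calabi--Yau manifold $Z_{m}$ of dimension $m$ with a reflection, such that every component of the fixed locus is rational and
$$
H^{*}(Z_{m},\C)^{-}=H^{m,0}(Z_{m})\oplus H^{0,m}(Z_{m}).
$$
In particular, $H^{1}(T_{Z_{m}})^{+}=0$. For the constant families one has
$$
P(Z_{2})=42,\quad Q(Z_{2})=A(Z_{2})=2,\quad P(Z_{3})>Q(Z_{3})=A(Z_{3})=-2.
$$
\end{proposition}

The threefold below is one of the rigid double octics of \cite{CM}. We verify the properties we need directly.

\begin{proof}
By Nikulin \cite[Sect.\,4]{Ni}, there is a $K3$ surface $Z_{2}$ with an anti-symplectic involution whose invariant lattice has rank $20$ and whose fixed locus consists of ten rational curves. Then $\chi(B)=22$ and $\chi(F)=20$. This settles the case $m=2$.

Let $x_{i}$, $i\in\Z/4\Z$, be homogeneous coordinates on $\PP^{3}$, and set
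$$
D_{0}:=\Bigl\{\prod_{i}x_{i}(x_{i}-x_{i+1})=0\Bigr\}\in|-2K_{\PP^{3}}|.
$$

\emph{(Step 1)} The divisor $D_{0}$ has multiplicity $5$ at the four coordinate points and multiplicity $3$ along the four lines $x_{i}=x_{i+1}=0$. Blow up these points and then the strict transforms of these lines. We get a smooth projective toric threefold $W_{1}$ with toric boundary $\partial$, on which each character $y_{i}=x_{i}/x_{i+1}$ is a morphism to $\PP^{1}$. Put $H_{i}:=y_{i}^{-1}(1)$.

Any three of the $y_{i}$ form a basis of the character lattice. Hence, on a torus orbit contained in $\partial$, those $y_{i}$ which are invertible are at most two in number, and they restrict to independent characters of the orbit. On the open orbit, three of the $H_{i}$ meet only at $o=(1:1:1:1)$. It follows that $H_{i}$ is a smooth rational surface, equal to the strict transform of the plane $x_{i}=x_{i+1}$, and that $D_{1}:=\partial+\sum H_{i}$ has simple normal crossings away from $o$. The multiplicities above show that $D_{1}\in|-2K_{W_{1}}|$.

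\emph{(Step 2)} Let $\pi\colon W_{2}\to W_{1}$ be the blow-up of $o$, and let $D_{2}=\partial+\sum\widetilde H_{i}$ be the strict transform of $D_{1}$. The four surfaces $H_{i}$ are in general position at $o$. So $D_{2}$ has simple normal crossings and lies in $|-2K_{W_{2}}|$. Consider the exact sequence
$$
0\to T_{W_{2}}(-\log D_{2})\to T_{W_{2}}(-\log\partial)\to\bigoplus_{i}\cO_{\widetilde H_{i}}(\widetilde H_{i})\to0.
$$
The bundle $T_{W_{1}}(-\log\partial)$ is trivial, and so is the normal bundle of the fiber $H_{i}$. Hence $R\pi_{*}$ of the middle term is $I_{o/W_{1}}^{\oplus3}$, and $R\pi_{*}$ of the right term is $\bigoplus I_{o/H_{i}}$. The ideal sheaf of a point on a smooth projective rational variety has no cohomology. Therefore $H^{*}(T_{W_{2}}(-\log D_{2}))=0$.

\emph{(Step 3)} Let $D\in|-2K_{W}|$ be a simple normal crossing divisor on a smooth threefold $W$. Blow up the intersection of two of its components, obtaining $W'$ with exceptional divisor $E$. The strict transform $D'$ has simple normal crossings and lies in $|-2K_{W'}|$. The pullback of $T_{W}(-\log D)$ is $T_{W'}(-\log(D'+E))$. This is a subsheaf of $T_{W'}(-\log D')$ with quotient $\cO_{E}(E)$, and $\cO_{E}(E)$ has no cohomology. So the operation does not change $H^{*}(T(-\log D))$.

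Applying it finitely many times to $(W_{2},D_{2})$, we reach a smooth projective rational threefold $B$ and a smooth divisor $F\in|-2K_{B}|$ with rational components, such that $H^{*}(T_{B}(-\log F))=0$. Let $Z_{3}\to B$ be the double cover branched along $F$. Its canonical bundle is trivial, and
$$
H^{0,q}(Z_{3})^{-}=H^{q}(K_{B}),\qquad
H^{1,q}(Z_{3})^{-}=H^{q}(\Omega^{1}_{B}(\log F)\otimes K_{B})=0,
$$
where the vanishing follows from Serre duality on $B$. Serre duality on $Z_{3}$ now gives the asserted form of $H^{*}(Z_{3})^{-}$. Since $B$ is rational, $H^{1,0}(Z_{3})=H^{2,0}(Z_{3})=0$. We also get $Q=A=-2$ and $P-Q=2\chi(F)>0$.

\emph{(Step 4)} It remains to see that $Z_{3}$ is simply connected. A general plane $\Pi\subset\PP^{3}$ meets $D_{0}$ in eight lines with only double and triple points. Its preimage $\Sigma\subset Z_{3}$ is therefore a resolution of a double plane with rational double points. By simultaneous resolution \cite{Br}, $\Sigma$ has the fundamental group of a smooth double plane, which is trivial. By Zariski's theorem, $\pi_{1}(\Pi\setminus D_{0})\to\pi_{1}(\PP^{3}\setminus D_{0})$ is surjective. The same then holds for the \'etale double covers, which are Zariski open in $\Sigma$ and in $Z_{3}$. Hence $\pi_{1}(\Sigma)\to\pi_{1}(Z_{3})$ is surjective.
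\end{proof}

\section{$K3$ surfaces with involution and curves of genus six}\label{sect:3}

\subsection{A projective family}\label{sect:3.1}
Let $M\cong\langle2\rangle\oplus\langle-2\rangle^{\oplus4}$ be a primitive sublattice of the $K3$ lattice ${\mathbb L}$, and set $\Lambda:=M^{\perp}$. The signature of $\Lambda$ is $(2,15)$. Let ${\mathcal Q}\subset\PP(\Lambda\otimes\C)$ be the quadric $(\eta,\eta)=0$, and let $\Omega$ be one of the two components of its open subset $(\eta,\bar\eta)>0$. The \emph{discriminant} $\cD\subset\Omega$ is the union of the hyperplanes $d^{\perp}$ with $d\in\Lambda$ and $d^{2}=-2$. Write $\cD^{0}$ for the set of points lying on exactly one of them, and put $\Omega^{0}:=\Omega\setminus\cD$.

The quotient $\Omega^{0}/O^{+}(\Lambda)$ is the coarse moduli space of $K3$ surfaces with an anti-symplectic involution whose invariant lattice is $M$ \cite{Ni}, \cite[Sect.\,3.1]{MY}. The fixed locus of such an involution is a connected curve of genus six \cite[Th.\,4.2.2]{Ni}. This curve is not always ample, so we choose another polarization.

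\begin{lemma}\label{lem:h}
There is a primitive $h\in M$ with $h^{2}>0$ such that, for every $[\eta]\in\Omega^{0}$, no $d\in{\mathbb L}$ with $d^{2}=-2$ is orthogonal to both $h$ and $\eta$.
\end{lemma}

\begin{proof}
The hyperplanes $v^{\perp}$ with $v\in M^{\vee}$ and $-2\leq v^{2}<0$ are locally finite in the positive cone of $M\otimes{\bf R}$. Choose $h$ outside them. Suppose that $d$ is as in the statement, and write $d=v+w$ with $v\in M^{\vee}$, $w\in\Lambda^{\vee}$. Since $w\perp\eta$, we have $w^{2}\leq0$, so $v^{2}\geq-2$. Since $[\eta]\notin\cD$, we have $v\neq0$. Since $v\perp h$, we get $v^{2}<0$. This contradicts the choice of $h$.
\end{proof}

Let $\Gamma$ be the group of isometries of ${\mathbb L}$ which are the identity on $M$ and on ${\mathbb L}/3{\mathbb L}$ and which preserve $\Omega$. It is a torsion-free subgroup of finite index in $O^{+}(\Lambda)$. Thus
$$
\cB:=\Omega^{0}/\Gamma
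$$
is a smooth quasi-projective variety of dimension $15$, finite over $\Omega^{0}/O^{+}(\Lambda)$.

By Lemma~\ref{lem:h}, the Torelli theorem and the surjectivity of the period map \cite[Chaps.\,6, 7]{Hu}, $\cB$ maps to the fine moduli space of $K3$ surfaces with an \emph{ample} class of degree $h^{2}$ and a level $3$ structure. This map is algebraic by \cite{Borel}. We obtain a smooth projective family ${\mathcal S}\to\cB$ of $K3$ surfaces. The isometry $1_{M}\oplus(-1_{\Lambda})$ of ${\mathbb L}$ preserves $h$ and all the periods, so it is induced by an involution of ${\mathcal S}$ over $\cB$. On each fiber $S$ this involution is a reflection.

Let $\lambda_{S}$ be the line bundle $H^{2,0}(S)$ on $\cB$. Let $J\colon\cB\to{\mathcal A}_{6}$ be the period map of the fixed curves, and let $\cF$ be the Hodge line bundle on ${\mathcal A}_{6}$. It extends to an ample ${\bf Q}$-line bundle on the Satake compactification ${\mathcal A}_{6}^{*}$. Denote by $\omega_{S}$ and $\omega_{J}$ the Chern forms of $\lambda_{S}$ and $J^{*}\cF$ for their Hodge metrics. In the notation of Section~\ref{sect:1.2}, $\langle B\rangle=7$ and $\langle F\rangle=-10-\varepsilon\omega_{J}$. The variation $H^{2}(S)^{-}$ has rank $17$ and Hodge form $2\omega_{S}$. Hence
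\begin{equation}\label{eq:S}
P(S)=-3-\varepsilon\omega_{J},\qquad
Q(S)=17+\varepsilon\omega_{J},\qquad
A(S)=17+2\varepsilon\omega_{S}.
\end{equation}

\subsection{A compactification of $\cB$}
Let ${\mathfrak M}_{6}^{0}$ be the open subset of the moduli space of curves of genus six formed by the curves which are not hyperelliptic, trigonal, bielliptic or plane quintic. The four excluded loci have dimensions $11$, $13$, $10$ and $12$.

\begin{theorem}[Artebani--Kond\=o \cite{AK}]\label{thm:AK}
Taking the fixed curve defines an isomorphism $\Omega^{0}/O^{+}(\Lambda)\cong{\mathfrak M}_{6}^{0}$.
\end{theorem}

Let ${\mathcal T}\subset{\mathcal A}_{6}^{*}$ be the closure of the locus of Jacobians. Let $\cB^{*}$ be the normalization of ${\mathcal T}$ in the function field of $\cB$. It is a normal projective variety, on which the pullback of $\cF$ is ample.

\begin{proposition}\label{prop:B}
$\cB$ is a Zariski open subset of $\cB^{*}$, and $\dim(\cB^{*}\setminus\cB)\leq13$. Every finite subset of $\cB$ lies in the image of a non-constant morphism from a connected smooth projective curve to $\cB$.
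\end{proposition}

\begin{proof}
By Theorem~\ref{thm:AK} and the Torelli theorem for curves, $J$ is quasi-finite. So $\cB\to\cB^{*}$ is an open immersion by Zariski's main theorem. The Torelli map extends to a surjective morphism $\overline{\mathfrak M}_{6}\to{\mathcal T}$, which sends a stable curve to the Jacobian of its normalization \cite{Na}. Let ${\mathcal T}'$ be the image of $\overline{\mathfrak M}_{6}\setminus{\mathfrak M}_{6}^{0}$. The normalization of a singular stable curve of genus six depends on at most $13$ moduli, the maximum being attained for two components of genera $1$ and $5$. Thus $\dim{\mathcal T}'\leq13$. Over ${\mathcal T}\setminus{\mathcal T}'$, the map from ${\mathfrak M}_{6}^{0}$ is proper, and hence so is $J$. Therefore $\cB^{*}\setminus\cB$ lies over ${\mathcal T}'$.

Now blow up the given finite set in $\cB^{*}$, and intersect $14$ general very ample divisors. The result misses $\cB^{*}\setminus\cB$, and by Bertini's theorem it is a connected smooth curve. It meets every exceptional divisor, since these have dimension $14$, and it is contained in none of them.
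\end{proof}

\subsection{The invariant $\tau_{M}$}
The invariant $\tau_{M}$ is a smooth positive function on $\Omega^{0}$, invariant under $O^{+}(\Lambda)$. We use only the following property.

\begin{theorem}[{Yoshikawa \cite{Yo04}; see \cite[Th.\,5.1]{MY}}]\label{thm:Y}
Extend $J$ to a holomorphic map $\Omega^{0}\cup\cD^{0}\to{\mathcal A}_{6}^{*}$. There exist an integer $\ell>0$ and an $O^{+}(\Lambda)$-invariant holomorphic section $\Phi_{M}$ of $\lambda_{S}^{-\ell}\otimes J^{*}\cF^{4\ell}$ on $\Omega^{0}\cup\cD^{0}$ such that
$$
\tau_{M}=\|\Phi_{M}\|^{-1/2\ell},\qquad{\rm div}\,\Phi_{M}=\ell\,\cD^{0}.
$$
\end{theorem}

Here $\lambda_{S}$ is the tautological line bundle on $\Omega$, and its exponent is $({\rm rk}\,M-6)\ell$.

\begin{corollary}\label{cor:tau}
The following hold.
\begin{itemize}
\item[(1)] $dd^{c}\log\tau_{M}=\omega_{J}-\frac14\omega_{S}$ on $\cB$.
\item[(2)] $\tau_{M}\to\infty$ along any disc meeting $\cD^{0}$ transversally.
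\item[(3)] A positive power of $\lambda_{S}$ extends to an ample line bundle on $\cB^{*}$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\Phi_{M}$ has no zeros on $\Omega^{0}$, we get (1). Along a disc with coordinate $t$, the norm of a local generator of $J^{*}\cF^{4\ell}$ grows at most like a power of $-\log|t|$, while $\Phi_{M}$ vanishes at $t=0$. This gives (2). Finally, $\Phi_{M}$ trivializes $\lambda_{S}^{-\ell}\otimes J^{*}\cF^{4\ell}$ on $\cB$. By Proposition~\ref{prop:B}, it extends to a section of the reflexive extension of this bundle to $\cB^{*}$, so it is algebraic. This gives (3).
\end{proof}

\section{The family and its BCOV invariant}\label{sect:4}

\subsection{The family}
Let $k$, $n$ be as in Theorem~\ref{thm:1}. Write $n-2k=2a+3c$ with $a\geq0$ and $c\in\{0,1\}$. For $b=(b_{1},\ldots,b_{k})\in\cB^{k}$, let $Y_{1},\ldots,Y_{s}$ be the list consisting of $S_{b_{1}},\ldots,S_{b_{k}}$, followed by $a$ copies of $Z_{2}$ and $c$ copies of $Z_{3}$. Set
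$$
X_{b}:=Y_{1}*(Y_{2}*(\cdots*Y_{s})).
$$
These manifolds form a smooth projective family ${\mathcal X}\to\cB^{k}$ of Calabi--Yau manifolds of dimension $n$. Fix a relatively ample line bundle on ${\mathcal X}$.

Pull the family back to $(\Omega^{0})^{k}$. By Lemma~\ref{lem:product} (2), there is a flat identification
$$
H^{*}(X_{b},\C)^{-}=(\Lambda\otimes\C)^{\otimes k}\otimes H,
$$
where $H$ is a constant Hodge structure coming from the rigid factors. The line $H^{n,0}(X_{b})$ is spanned by $\eta_{1}\otimes\cdots\otimes\eta_{k}\otimes\zeta$. Here $[\eta_{i}]\in\Omega^{0}$ is the period of $S_{b_{i}}$, and $\zeta\in H$ is fixed. Thus the period map of $H^{n,0}$ is the restriction of a Segre embedding
$$
{\mathcal Q}^{k}\hookrightarrow\PP(H^{n}(X_{b},\C)).
$$

\begin{lemma}\label{lem:KS}
The family ${\mathcal X}\to\cB^{k}$ is a universal deformation of each of its fibers.
\end{lemma}

\begin{proof}
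Write $X_{b}=Y_{1}*Y'$, and let $F'$ be the fixed locus in $Y'$. If $s\geq3$, then $H^{0}(K_{F'})=0$ by Lemma~\ref{lem:product} (1). If $s=2$, our assumption on $(k,n)$ implies that $Y'$ is $Z_{2}$ or $Z_{3}$, and again $H^{0}(K_{F'})=0$. So $H^{1}(T_{X_{b}})^{-}=0$ by Lemma~\ref{lem:product} (3). By the same lemma and Proposition~\ref{prop:rigid}, $H^{1}(T_{X_{b}})^{+}$ has dimension $15k$. The period map is an immersion, so the Kodaira--Spencer map is injective. Hence it is bijective. Since $H^{0}(T_{X_{b}})=0$, the lemma follows.
\end{proof}

\subsection{The formula}
Put
\begin{equation}\label{eq:e}
\alpha:=(-3)^{k-1}\,42^{a}\,P(Z_{3})^{c},\qquad
\beta:=17^{k-1}\,2^{a}\,(-2)^{c},\qquad
e:=\frac{\alpha-\beta}{2}.
\end{equation}

\begin{lemma}\label{lem:e}
$e$ is a non-zero integer.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mult}, $\alpha$ and $\beta$ are the constant terms of $P(Y')$ and $Q(Y')$. So $e=\chi(F')$ is an integer. The number $\beta$ is prime to $3$, while $3$ divides $\alpha$ if $k>1$ or $a>0$. In the remaining case $c=1$, and $\alpha=P(Z_{3})>-2=\beta$.
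\end{proof}

The BCOV invariant is a positive real number attached to the isomorphism class of a Calabi--Yau manifold $X$. By Eriksson--Freixas i Montplet--Mourougane \cite[Sect.\,5]{EFM}, it is a smooth function on the base manifold of any smooth projective family, and it satisfies
\begin{equation}\label{eq:EFM}
dd^{c}\log\tb=\sum_{j}(-1)^{j}\omega(H^{j}(X))-\frac{\chi(X)}{12}\,c_{1}(H^{n,0}(X)).
\end{equation}

\begin{proposition}\label{prop:bcov}
There is a constant $C>0$ such that $\tb(X_{b})=C\prod_{i}\tau_{M}(b_{i})^{-e}$ for all $b\in\cB^{k}$.
\end{proposition}

\begin{proof}
Let $\omega_{S,i}$ and $\omega_{J,i}$ be the pullbacks from the $i$-th factor of $\cB^{k}$. Then $c_{1}(H^{n,0})=\sum_{i}\omega_{S,i}$. By \eqref{eq:PQA}, \eqref{eq:S}, Lemma~\ref{lem:mult} and Proposition~\ref{prop:rigid},
$$
\langle X\rangle=\frac{51\beta-3\alpha}{2}+\varepsilon\sum_{i}\Bigl(2\beta\,\omega_{S,i}+\frac{\beta-\alpha}{2}\,\omega_{J,i}\Bigr).
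$$
Since $2\beta-(51\beta-3\alpha)/24=e/4$, equation \eqref{eq:EFM} becomes
$$
dd^{c}\log\tb=e\sum_{i}\Bigl(\frac14\,\omega_{S,i}-\omega_{J,i}\Bigr).
$$
By Corollary~\ref{cor:tau} (1), the function $\log\tb(X_{b})+e\sum_{i}\log\tau_{M}(b_{i})$ is pluriharmonic on $\cB^{k}$. By Proposition~\ref{prop:B}, any two points of $\cB^{k}$ lie in the image of a connected compact complex manifold. The maximum principle shows that the function is constant.
\end{proof}

\section{The structure of the moduli space}\label{sect:5}

Let $\cM$ be the connected component of the coarse moduli space \cite{Vi} which contains the polarized manifolds $X_{b}$, and let $\varphi\colon\cB^{k}\to\cM$ be the classifying morphism.

Let $(X,L)$ represent a point of $\cM$. By the Bogomolov--Tian--Todorov theorem, the Kuranishi space $U$ of $X$ is smooth. Its dimension is $h^{n-1,1}=15k$. Since $H^{1}(\cO_{X})=H^{2}(\cO_{X})=0$, the polarization extends uniquely over $U$, and $\cM$ is locally the quotient of $U$ by the finite group ${\rm Aut}(X,L)$. In particular, $\cM$ is normal and irreducible. By Lemma~\ref{lem:KS}, $\varphi$ is open and quasi-finite.

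\subsection{Properness of the classifying map}
We have to exclude the possibility that $X_{b}$ has a smooth polarized limit while $b$ leaves every compact subset of $\cB^{k}$. Take $U$ to be a small ball, so that the Kuranishi family $\{X_{u}\}_{u\in U}$ is polarized and is universal at each of its points. Let $\kappa\colon U\to\cM$ be its classifying map.

\begin{lemma}\label{lem:lift}
Let $u_{0}\in U$ and $b\in\cB^{k}$ satisfy $\kappa(u_{0})=\varphi(b)$. Then there is a holomorphic map $\psi\colon U\to\cB^{k}$, defined on all of $U$, such that $\psi(u_{0})=b$ and $\varphi\circ\psi=\kappa$.
\end{lemma}

\begin{proof}
Let $\varPi\colon(\Omega^{0})^{k}\to\cB^{k}$ be the projection.

\emph{(Step 1)} Choose an isomorphism $X_{u_{0}}\cong X_{b}$ of polarized manifolds. By Lemma~\ref{lem:KS}, it extends to an isomorphism of polarized families. This covers a biholomorphic map $\varpi$ from a neighborhood of $u_{0}$ to an open subset of $(\Omega^{0})^{k}$, with $\varPi(\varpi(u_{0}))=b$. It also identifies the constant local system $H^{n}(X_{u},\C)$ on $U$ with $H^{n}(X_{b},\C)$.

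Near $u_{0}$, the period map $u\mapsto H^{n,0}(X_{u})$ takes values in the closed submanifold ${\mathcal Q}^{k}$ and coincides with $\varpi$. By the identity theorem, it maps all of $U$ to ${\mathcal Q}^{k}$. So $\varpi$ extends to a holomorphic map
$$
\varpi=([\eta_{1}],\ldots,[\eta_{k}])\colon U\to{\mathcal Q}^{k}.
$$
By the local Torelli theorem $\varpi$ is an immersion. The dimensions agree, so it is locally biholomorphic.

For a volume form $\theta$ on $X_{u}$, the non-zero number $\int\theta\wedge\bar\theta$ is a multiple of $\prod_{i}(\eta_{i},\bar\eta_{i})$. Hence no factor $(\eta_{i},\bar\eta_{i})$ vanishes anywhere on $U$. Since $U$ is connected, $\varpi(U)\subset\Omega^{k}$.

\emph{(Step 2)} The set $U^{0}:=\varpi^{-1}((\Omega^{0})^{k})$ is the complement of a hypersurface, possibly empty, so it is connected. The maps $\kappa$ and $\varphi\circ\varPi\circ\varpi$ agree near $u_{0}$, hence on $U^{0}$. By Proposition~\ref{prop:bcov},
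\begin{equation}\label{eq:onU}
\tb(X_{u})=C\prod_{i}\tau_{M}([\eta_{i}(u)])^{-e}\qquad(u\in U^{0}).
\end{equation}

Suppose that $U^{0}\neq U$. Since $\varpi$ is open, there are a point $u_{1}\in U$ and an index $j$ such that $[\eta_{j}(u_{1})]\in\cD^{0}$ and $[\eta_{i}(u_{1})]\in\Omega^{0}$ for $i\neq j$. Let $u$ tend to $u_{1}$ along a disc transversal to $U\setminus U^{0}$. By Corollary~\ref{cor:tau} (2) and Lemma~\ref{lem:e}, the right-hand side of \eqref{eq:onU} tends to $0$ or to $\infty$. The left-hand side tends to the positive number $\tb(X_{u_{1}})$. This is a contradiction. Thus $U^{0}=U$, and we take $\psi=\varPi\circ\varpi$.
\end{proof}

\begin{proposition}\label{prop:proper}
The morphism $\varphi\colon\cB^{k}\to\cM$ is finite and surjective.
\end{proposition}

\begin{proof}
Let $b^{(\nu)}$ be a sequence in $\cB^{k}$ such that $\varphi(b^{(\nu)})$ converges in $\cM$. Let $(U,0)$ be the Kuranishi space of the limit. For large $\nu$ we can write $\varphi(b^{(\nu)})=\kappa(u_{\nu})$ with $u_{\nu}\to0$. Lemma~\ref{lem:lift} gives lifts $\psi_{\nu}\colon U\to\cB^{k}$ of $\kappa$ with $\psi_{\nu}(u_{\nu})=b^{(\nu)}$.

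Finitely many distinct holomorphic lifts of $\kappa$ take distinct values at a general point of $U$, and the cardinalities of the fibers of $\varphi$ are bounded. Hence $\kappa$ has only finitely many lifts. After passing to a subsequence, $\psi_{\nu}=\psi$ is independent of $\nu$, and then $b^{(\nu)}\to\psi(0)$.

So $\varphi$ is proper. Being quasi-finite, it is finite. Its image is open and closed, hence equal to $\cM$.
\end{proof}

Together with Lemma~\ref{lem:e} and Proposition~\ref{prop:bcov}, this proves Theorem~\ref{thm:2}.

\subsection{Proof of Theorem~\ref{thm:1}}
(1) The Hodge line bundle of ${\mathcal X}$ is $\lambda_{S}^{\boxtimes k}$. By Corollary~\ref{cor:tau} (3), for $N$ sufficiently divisible, $\lambda^{N}$ is a line bundle on $\cM$ and $\varphi^{*}\lambda^{N}$ extends to an ample line bundle ${\mathcal L}$ on $(\cB^{*})^{k}$. This variety is normal, and the complement of $\cB^{k}$ has codimension $\geq2$. Hence
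$$
R':=\bigoplus_{m\geq0}H^{0}(\cB^{k},\varphi^{*}\lambda^{Nm})=\bigoplus_{m\geq0}H^{0}((\cB^{*})^{k},{\mathcal L}^{m})
$$
is finitely generated, with ${\rm Proj}\,R'=(\cB^{*})^{k}$.

Since $\varphi$ is finite and surjective and $\cM$ is normal, the characteristic polynomial of a homogeneous element of $R'$ has coefficients in $R$. So $R'$ is integral over $R$, and $R$ is finitely generated by the Artin--Tate lemma. It is normal because $\cM$ is. We obtain a finite surjective morphism
$$
\overline\varphi\colon(\cB^{*})^{k}\to{\rm Proj}\,R.
$$
In particular, the elements of $R$ of positive degree have no common zero on $\cM$. They define a morphism $\rho\colon\cM\to{\rm Proj}\,R$ with $\rho\circ\varphi=\overline\varphi|_{\cB^{k}}$, so $\rho$ is quasi-finite.

To see that $\rho$ is birational, let $f$ be a rational function on $\cM$. Write $\varphi^{*}f=r_{1}/r_{2}$ with $r_{1},r_{2}\in R'$ homogeneous of the same degree. The norm $r\in R$ of $r_{2}$ is divisible by $r_{2}$ in $R'$. Hence $fr$ is regular on $\cB^{k}$, and therefore on $\cM$. Thus $f$ is a quotient of two elements of $R$ of the same degree.

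By Zariski's main theorem, $\rho$ is an open immersion. The complement of its image is contained in $\overline\varphi((\cB^{*})^{k}\setminus\cB^{k})$, which has dimension $\leq15k-2$.

(2) Lift the finite set to $\cB^{k}$ and apply Proposition~\ref{prop:B} to its projection to each factor. We get curves $T_{i}\to\cB$ such that the image of the finite morphism $T_{1}\times\cdots\times T_{k}\to\cB^{k}\to\cM$ contains the given set. The required family is the pullback of ${\mathcal X}$.

(3) A plurisubharmonic function on a connected compact complex manifold is constant. By (2), a plurisubharmonic function on $\cM$ therefore takes the same value at any two points. \qed

\begin{remark}\label{rem:three}
The argument does not apply to $n=3$. There the second factor has to be an elliptic curve $E$, whose involution fixes four points. The threefold $S*E$ has $h^{2,1}=15+1+4\cdot6=40$, so the products form a locus of codimension $24$ in the moduli space. We do not know whether a moduli space of Calabi--Yau threefolds can be covered by complete curves.
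\end{remark}

\end{document}
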